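\documentclass[a4paper]{article}
\usepackage[authoryear]{natbib}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\V}{\mathcal{V}_{\cap,k}}
\newcommand{\HH}{\mathcal{H}^{\alpha}(C_H)}
\DeclareMathOperator{\cov}{Cov}

\begin{document}

\title{An elementary proof of asymptotic confidence bands\\
for centered purely random forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Neumeyer, Rabe and Trabs
on uniform confidence bands for centered purely random forests. Averaged over all
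subsamples, the prediction in a cell equals the full-sample cell mean times the
probability that the subsample meets the cell. This identity replaces the theory
of generalized U-statistics and reduces the linearization of the forest to a
calculation for a single cell. The remaining probabilistic work is one Lindeberg
argument and an elementary bound for Gaussian maxima. The proof needs weaker
assumptions than the original one and shows that the coverage converges to the
nominal level.
\end{abstract}

\section{Introduction}

Random forests are a standard method for nonparametric regression, but rigorous
statements on the uncertainty of their predictions are scarce. For centered
purely random forests, \citet[Theorem~4.1]{NRT} constructed confidence bands
that are valid simultaneously on the whole covariate space. We give a short proof
of this theorem. As by-products, the coverage turns out to be asymptotically
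exact, and the number of undividable sets of the forest disappears from the
assumptions.

The algorithm goes back to \citet{Breiman2001}. In its centered purely random
version, cells are halved along coordinates that are drawn independently of the
data. Rates of convergence for this version are due to \citet{Breiman2004},
\citet{Biau2012} and \citet{Klusowski2021}. Pointwise inference for subsampled
forests was developed by \citet{Mentch2016}, \citet{Wager2018} and
\citet{Peng2022}, who compare the forest, viewed as a U-statistic of growing
order, with its H\'ajek projection. \citet{Ritzwoller2024} carry out this
comparison simultaneously at many points.

The proof by \citet{NRT}, the only one we know of, belongs to the same line of
work. It bounds high moments of the projection error by means of a moment
inequality for generalized U-statistics, the Marcinkiewicz--Zygmund inequality,
a multinomial expansion and estimates for inverse binomial moments. A union bound
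over the finest partition of the forest then makes these bounds uniform. The
leading term is treated with the coupling for suprema of empirical processes by
\citet{CCK2014}, an entropy bound and an anti-concentration theorem.

Our proof starts from the fact that, for a cell chosen independently of the data,
the average over subsamples can be computed exactly. After this computation the
forest is, up to a negligible error, a mixture of ordinary cell means. There are
only polynomially many possible cells, so all cell counts are close to their
expectations at the same time. Replacing the counts by their expectations gives
the leading term, and no moments of ratios are needed. A single Gaussian
approximation result handles the cell counts, the noise sums in the cells and the
leading term. We prove it from Taylor's formula and Mills' ratio, so the argument
relies on none of the results cited in this introduction.

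The ingredients have precedents. \citet{Arlot2016} saw in a one-dimensional toy
model that subsampling has no leading-order effect on an infinite purely random
forest. Averaging the weights of a fixed tree over subsamples, with empty leaves
as the only loss, appears in work on boosting by \citet{Zhou2022} and
\citet[Appendix~B.2]{Fang2025}. \citet{Scornet2016} compares forests with kernel
estimators through their cell counts, and \citet{Wager2015} control all candidate
leaves at once. For the Gaussian approximation we use the replacement method of
\citet{Lindeberg1922} with a smoothed maximum, as in \citet{Chatterjee2005} and
\citet{Sun2019}, and the stability of the smoothing weights, as in
\citet{CCK2013}. Our anti-concentration lemma is a density-free version of the
monotonicity argument of \citet{CCK2015}. This Gaussian part is not new as a
result, and much sharper bounds are known, see \citet{CCKK2026}. We include its
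proof because the version needed here is short. Our contribution is the reduction
of the confidence band theorem to these few steps.
\medskip

Section~\ref{sec:model} describes the model and the forest.
Section~\ref{sec:bands} states the theorem and compares its assumptions with the
original ones. The proof is in Appendix~\ref{sec:proofs}, and the two general
inequalities that it uses are proved in Appendix~\ref{sec:ineq}.
\medskip

We use the following \emph{notation}. Throughout, $L:=\log n$. The coordinates of
a vector $z$ are $z^{(j)}$, and $|z|_\infty:=\max_j|z^{(j)}|$. For functions on
$[0,1]^p$ the supremum norm is $\|\cdot\|_\infty$. The Euclidean diameter of a set
$A$ is $\mathfrak d(A)$. By $a_n\lesssim b_n$ we mean that $a_n\le Cb_n$ for all
large $n$, where neither $C$ nor the threshold for $n$ depends on the regression
function, the point or the cell under consideration.

\section{Regression model and forest estimator}\label{sec:model}

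The sample $\mathcal D_n=(X_i,Y_i)_{i\le n}$ consists of independent copies of
$(X,Y)$, where
\[
Y=m(X)+\varepsilon .
\]
The covariate $X$ has a density on $[0,1]^p$ with $0<c_X\le f_X\le C_X$. The error
$\varepsilon$ is independent of $X$, with mean zero and variance
$\sigma^2\in(0,\infty)$. For fixed $\alpha\in(0,1]$ and $C_H>0$, the function $m$
belongs to the class $\HH$ of functions whose supremum norm and
$\alpha$-H\"older constant are at most $C_H$.

A centered tree of depth $k=k_n\ge1$ is obtained from $[0,1]^p$ by $k$ rounds of
splits. In each round every cell is halved along some coordinate. The coordinates
are determined by a random element $\omega$ that is independent of the sample,
and $A_k(x,\omega)$ denotes the final cell containing $x$. Boundary points are
assigned by a fixed half-open convention. We write $\E_\omega$ for the
expectation over $\omega$ alone.

Every final cell belongs to the family $\mathcal A_k$ of products of $p$ dyadic
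intervals with total volume $2^{-k}$. There are fewer than $2^{k+1}$ dyadic
intervals of length at least $2^{-k}$. Hence, with $P_A:=\P(X\in A)$,
\begin{equation}\label{eq:boxes}
\#\mathcal A_k\le 2^{(k+1)p}\qquad\text{and}\qquad
c_X2^{-k}\le P_A\le C_X2^{-k}\quad\text{for }A\in\mathcal A_k .
\end{equation}
Moreover, $x\mapsto A_k(x,\omega)$ is constant on each of the $2^{kp}$ dyadic
cubes of side $2^{-k}$. Let $\mathcal G_k$ be the set of their centers. The
supremum of a function that depends on $x$ only through the cells containing $x$
is thus a maximum over $\mathcal G_k$.

For $I\subset\{1,\dots,n\}$ let $\bar Y_{A,I}$ be the mean of those $Y_i$ with
$i\in I$ and $X_i\in A$, and let it be zero if there are none. The \emph{centered
purely random forest} (CPRF) with subsample size $r=r_n$ is
\begin{equation}\label{eq:forest}
U_n(x):=\binom{n}{r}^{-1}\sum_{\#I=r}\bar Y_{A_k(x,\omega_I),I},
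\end{equation}
where the $\omega_I$ are independent copies of $\omega$, independent of
$\mathcal D_n$. This is the estimator $U^{(\mathrm{RF})}_{n,r_n,\omega}$ of
\citet{NRT}.

Two characteristics of the splitting rule enter the assumptions. With an
independent copy $\omega'$ of $\omega$, they are
\[
D_k:=\sup_x\E\big[\mathfrak d(A_k(x,\omega))^\alpha\big]\qquad\text{and}\qquad
\V:=\inf_x\E\big[\mathrm{vol}(A_k(x,\omega)\cap A_k(x,\omega'))\big]\le2^{-k}.
\]
\citet{NRT} work with homogeneous forests, for which they take both expectations
to be independent of $x$. Then $D_k$ and $\V$ are exactly their quantities. We do
not need homogeneity.

\section{Confidence bands}\label{sec:bands}

The band is built from the kernel and the variance function
\[
K_k(x,y):=\E_\omega\bigg[\frac{\I\{y\in A_k(x,\omega)\}}{P_{A_k(x,\omega)}}\bigg],
\qquad \Psi_k(x):=\E\big[K_k(x,X)^2\big].
\]
For $A=A_k(x,\omega)$ and $A'=A_k(x,\omega')$, Fubini's theorem gives
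$\Psi_k(x)=\E[\P(X\in A\cap A'\mid\omega,\omega')/(P_AP_{A'})]$. Therefore
\eqref{eq:boxes} yields
\begin{equation}\label{eq:kernel}
0\le K_k(x,y)\le c_X^{-1}2^k\qquad\text{and}\qquad
\Psi_k(x)\ge c_XC_X^{-2}\,2^{2k}\V .
\end{equation}
Let $B_k$ be a centered Gaussian process on $[0,1]^p$ with
\[
\cov\big(B_k(x),B_k(x')\big)
=\frac{\E[K_k(x,X)K_k(x',X)]}{\sqrt{\Psi_k(x)\Psi_k(x')}},
\]
and put $\mathbf S_k:=\|B_k\|_\infty=\max_{x\in\mathcal G_k}|B_k(x)|$. For
$\beta\in(0,1)$ let $c_k(\beta):=\inf\{t:\P(\mathbf S_k\le t)\ge1-\beta\}$. Given
an estimator $\hat\sigma\ge0$ of $\sigma$, the band is
\[
\mathcal C_n(x):=\bigg[U_n(x)-\hat\sigma c_k(\beta)\sqrt{\frac{\Psi_k(x)}n},\;
U_n(x)+\hat\sigma c_k(\beta)\sqrt{\frac{\Psi_k(x)}n}\bigg].
\]

\begin{theorem}[Exact asymptotic coverage]\label{thm:main}
Consider any CPRF. Suppose that, for some $c\in(0,1)$, some real $\nu\ge3/2$ and
some sequence $a_n=o(1/\log n)$,
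\begin{gather}
r_n\le cn\qquad\text{and}\qquad \frac{2^k\log n}{r_n}\to0,\label{A1}\\
D_k^2\,\frac{n\log n}{2^{2k}\V}\to0,\label{A2}\\
n^{1/\nu}\frac{(\log n)^4}{n\V}\to0\qquad\text{and}\qquad
\E|\varepsilon|^{2\nu}<\infty,\label{A3}\\
\sup_{m\in\HH}\P\big(|\hat\sigma-\sigma|>a_n\big)\to0.\label{A4}
\end{gather}
Then
\[
\sup_{m\in\HH}\Big|\P\big(m(x)\in\mathcal C_n(x)\text{ for all }x\in[0,1]^p\big)
-(1-\beta)\Big|\to0 .
\]
\end{theorem}

The proof is given in Appendix~\ref{sec:proofs}. The original theorem is a
special case. In its statement, $\mathcal N_k\ge1$ bounds the number of
undividable sets, that is, of the maximal sets which no realization of the tree
splits.

\begin{cor}[{\citealp[Theorem~4.1]{NRT}}]\label{cor:NRT}
Suppose that $r_n\le cn$ for some $c<1$ and that, for some integer $\nu\ge2$, we
have $\E|\varepsilon|^{2\nu}<\infty$ and
\[
D_k^2\frac{n(\log n)^2}{2^{2k}\V}\to0,\qquad
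\mathcal N_k^{1/\nu}\frac{(\log n)^2}{r_n\V}\to0,\qquad
n^{1/\nu}\frac{(\log n)^5}{n\V}\to0 .
\]
Suppose also that $\P(|\hat\sigma^2-\sigma^2|>(\log n)^{-2})\to0$ uniformly in
$m\in\HH$. Then
\[
\liminf_{n\to\infty}\inf_{m\in\HH}
\P\big(m(x)\in\mathcal C_n(x)\text{ for all }x\in[0,1]^p\big)\ge1-\beta .
\]
\end{cor}

\begin{proof}
Since $\mathcal N_k\ge1$ and $\V\le2^{-k}$, the second limit implies \eqref{A1}.
The first and third imply \eqref{A2} and \eqref{A3}. Finally,
$|\hat\sigma-\sigma|\le|\hat\sigma^2-\sigma^2|/\sigma$ gives \eqref{A4} with
$a_n=\sigma^{-1}(\log n)^{-2}$.
\end{proof}

We briefly discuss the assumptions. Uniformity in $m$ of the condition on
$\hat\sigma$ is implicit in \citet{NRT}, where it is needed to take the infimum
over $m$. If the condition is only known for one function $m$, our proof gives
the conclusion for that function.

The main gain is in \eqref{A1}, whose second part only asks that a subsample
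have many more than $\log n$ points per cell on average. By comparison, if the
split directions are uniformly distributed, then $\mathcal N_k=2^{kp}$ and
Corollary~\ref{cor:NRT} requires $r_n\gg2^{k(1+p/\nu)}$. Conditions \eqref{A2}
and \eqref{A3} are the original undersmoothing and moment conditions, each with
one logarithm fewer.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof strategy for Theorem~\ref{thm:main}}

We assume \eqref{A1}--\eqref{A3} throughout and take $n$ large. Then
$2^{k+1}\le n$ and $n\V\ge n^{1/\nu}$, so that
\begin{equation}\label{eq:basic}
\#\mathcal A_k\le n^p,\qquad \#\mathcal G_k\le n^p,\qquad
\frac{L^a}{\sqrt{n\V}}\to0\quad\text{for every }a>0 .
\end{equation}
If $G$ is a vector of at most $n^p$ standard normal variables, the union bound
gives
\begin{equation}\label{eq:tail}
\P(|G|_\infty>t)\le2n^pe^{-t^2/2},\qquad t\ge0 .
\end{equation}

The theorem follows from two propositions. The first compares the forest with
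\[
\hat U_n(x):=\frac1n\sum_{i=1}^n\varepsilon_iK_k(x,X_i).
\]

\begin{prop}[Linearization]\label{prop:lin}
There is a constant $C$ such that
\[
\sup_{m\in\HH}\P\Big(\|U_n-m-\hat U_n\|_\infty>C\big(D_k+2^kL/n\big)\Big)\to0 .
\]
\end{prop}

The second is applied once to $\hat U_n$ and twice in the proof of the first.

\begin{prop}[Gaussian approximation]\label{prop:gauss}
Let either $\xi_i=1$ for all $i$, or $\xi_i=\varepsilon_i/\sigma$ for all $i$.
Let $h=h_n\colon[0,1]^p\to\R^d$ be measurable, with $d\le n^p$,
\[
\E[\xi_1h(X_1)]=0,\qquad \E[h^{(j)}(X)^2]=1\ \text{ for all }j,\qquad
\max_j\|h^{(j)}\|_\infty\lesssim\V^{-1/2}.
\]
Put $W:=n^{-1/2}\sum_{i=1}^n\xi_ih(X_i)$, and let $G$ be centered Gaussian with
the same covariance matrix. Then, for all real sequences $0\le t_n\lesssim\sqrt L$
and $\eta_n=o(L^{-1/2})$,
\[
\P(|W|_\infty\le t_n+\eta_n)-\P(|G|_\infty\le t_n)\to0 .
\]
In particular, by \eqref{eq:tail}, $\P(|W|_\infty>\tau_n)\to0$ for
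$\tau_n:=\sqrt{2(p+1)L}$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main}}

The variable $\mathbf S_k$ is the maximum of at most $n^p$ absolute values of
standard normal variables. It has no atoms, so
$\P(\mathbf S_k\le c_k(\beta))=1-\beta$. Also $0\le c_k(\beta)\lesssim\sqrt L$ by
\eqref{eq:tail}.

Take $\xi_i=\varepsilon_i/\sigma$ and
$h=(K_k(x,\cdot)/\sqrt{\Psi_k(x)})_{x\in\mathcal G_k}$ in
Proposition~\ref{prop:gauss}, whose hypotheses hold by \eqref{eq:kernel} and
\eqref{eq:basic}. Then $|G|_\infty$ has the law of $\mathbf S_k$, and
\[
|W|_\infty=\frac{\sqrt n}{\sigma}\big\|\Psi_k^{-1/2}\hat U_n\big\|_\infty
\]
does not depend on $m$. The band covers $m$ everywhere if and only if
\[
M_n:=\frac{\sqrt n}{\sigma}\big\|\Psi_k^{-1/2}(U_n-m)\big\|_\infty
\le\frac{\hat\sigma}{\sigma}\,c_k(\beta).
\]
By Proposition~\ref{prop:lin}, \eqref{eq:kernel} and \eqref{A4}, outside an event
whose probability tends to zero uniformly in $m$,
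\[
\big|M_n-|W|_\infty\big|+\Big|\frac{\hat\sigma}{\sigma}-1\Big|c_k(\beta)
\le C'\bigg(D_k\sqrt{\frac{n}{2^{2k}\V}}+\frac{L}{\sqrt{n\V}}+a_n\sqrt L\bigg)
=:\eta_n
\]
for a constant $C'$. Hence the coverage probability lies, up to a uniform $o(1)$,
between
\[
\P\big(|W|_\infty\le c_k(\beta)-\eta_n\big)\qquad\text{and}\qquad
\P\big(|W|_\infty\le c_k(\beta)+\eta_n\big).
\]
We have $\eta_n=o(L^{-1/2})$ by \eqref{A2}, \eqref{eq:basic} and $a_n=o(1/L)$. By
Proposition~\ref{prop:gauss}, both probabilities tend to $1-\beta$. \qed

\subsection{Proof of Proposition~\ref{prop:lin}}

For $A\in\mathcal A_k$ define the full-sample count and noise sum
\[
N_A:=\sum_{i=1}^n\I\{X_i\in A\},\qquad
T_A:=\sum_{i=1}^n\varepsilon_i\I\{X_i\in A\},
\]
and the full-sample cell mean $\bar Y_A:=\bar Y_{A,\{1,\dots,n\}}$.

\medskip\noindent
\emph{Step 1: Averaging over subsamples.}
Fix the data and a cell $A$ with $N_A\ge1$. Let $q_A$ be the fraction of
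subsamples that contain no point of $A$. The average of $\bar Y_{A,I}$ over all
$I$ is a linear combination of the $Y_i$ with $X_i\in A$. Its coefficients are
equal by symmetry, and they add up to $1-q_A$. Thus
\begin{equation}\label{eq:key}
\binom nr^{-1}\sum_{\#I=r}\bar Y_{A,I}=(1-q_A)\bar Y_A,\qquad
q_A=\frac{\binom{n-N_A}{r}}{\binom nr}\le\Big(1-\frac{N_A}n\Big)^r\le e^{-rN_A/n}.
\end{equation}
For $N_A=0$ both sides of the identity vanish. Since all $\omega_I$ have the law
of $\omega$, we obtain
\begin{equation}\label{eq:mixture}
\bar U_n(x):=\E[U_n(x)\mid\mathcal D_n]
=\E_\omega\big[(1-q_{A_k(x,\omega)})\bar Y_{A_k(x,\omega)}\big].
\end{equation}
Given the data, the $\binom nr\ge(n/r)^r\ge c^{-r}$ terms in \eqref{eq:forest} are
independent and bounded by $\max_i|Y_i|$. So the conditional variance of $U_n(x)$
is at most $c^r\sum_iY_i^2$. Chebyshev's inequality and a union bound over
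$\mathcal G_k$ give
\begin{equation}\label{eq:fluct}
\P\big(\|U_n-\bar U_n\|_\infty>1/n\big)\le n^{p+3}c^r(C_H^2+\sigma^2)\to0,
\end{equation}
because $r/L\to\infty$ by \eqref{A1}.

\medskip\noindent
\emph{Step 2: Controlling all cells at once.}
Apply Proposition~\ref{prop:gauss} with coordinates indexed by $A\in\mathcal A_k$
and with the two choices
\[
\xi_i=1,\quad h^{(A)}(y)=\frac{\I\{y\in A\}-P_A}{\sqrt{P_A(1-P_A)}}
\qquad\text{and}\qquad
\xi_i=\frac{\varepsilon_i}\sigma,\quad h^{(A)}(y)=\frac{\I\{y\in A\}}{\sqrt{P_A}} .
\]
In both cases $|h^{(A)}|\lesssim2^{k/2}\le\V^{-1/2}$, by \eqref{eq:boxes} and
$1-P_A\ge c_X/2$. Hence the event
\[
E_n:=\Big\{|N_A-nP_A|\le\tau_n\sqrt{nP_A}\ \text{ and }\
|T_A|\le\sigma\tau_n\sqrt{nP_A}\ \text{ for all }A\in\mathcal A_k\Big\},
\]
which does not depend on $m$, has probability tending to one.

\medskip\noindent
\emph{Step 3: Linearizing one cell.}
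Work on $E_n$ and let $x\in A\in\mathcal A_k$. We have
$\tau_n^2/(nP_A)\lesssim2^kL/n\to0$ by \eqref{A1}. For large $n$ it follows that
$N_A\ge nP_A/2$ and $|T_A|/N_A\le1$, and so $|\bar Y_A|\le C_H+1$. Using
\eqref{eq:key} and \eqref{A1}, the H\"older condition, and the definition of
$E_n$, respectively, we get
\begin{gather*}
q_A|\bar Y_A|\le(C_H+1)\exp(-c_Xr2^{-k-1})\lesssim\frac1n,\qquad
\Big|\bar Y_A-m(x)-\frac{T_A}{N_A}\Big|\le C_H\mathfrak d(A)^\alpha,\\
\Big|\frac{T_A}{N_A}-\frac{T_A}{nP_A}\Big|
=\frac{|T_A|\,|N_A-nP_A|}{N_A\,nP_A}
\le\frac{2\sigma\tau_n^2}{nP_A}\lesssim\frac{2^kL}n .
\end{gather*}
The three bounds add up to
\[
\Big|(1-q_A)\bar Y_A-m(x)-\frac{T_A}{nP_A}\Big|
\lesssim\mathfrak d(A)^\alpha+\frac{2^kL}n .
\]
Now put $A=A_k(x,\omega)$ and apply $\E_\omega$. The first term becomes
$\bar U_n(x)$ by \eqref{eq:mixture}, and $T_A/(nP_A)$ becomes $\hat U_n(x)$ by the
definition of $K_k$. Therefore
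$\|\bar U_n-m-\hat U_n\|_\infty\lesssim D_k+2^kL/n$ on $E_n$. Together with
\eqref{eq:fluct} this is the assertion. \qed

\subsection{Proof of Proposition~\ref{prop:gauss}}

Append the coordinates of $-h$ to $h$. There are now at most $2n^p$ coordinates,
and $|W|_\infty$ and $|G|_\infty$ are the largest coordinates of $W$ and $G$. Put
$\lambda:=L^2$ and $\delta:=(p+1)/L$, so that $e^{\lambda\delta}=n^{p+1}$, and
define
\begin{equation}\label{eq:g}
g_t(z):=\exp\Big(-\sum_je^{\lambda(z^{(j)}-t)}\Big).
\end{equation}
The sum is at most $2/n$ if $\max_jz^{(j)}\le t-\delta$, and at least $n$ if
$\max_jz^{(j)}>t+\delta$. Hence
\begin{equation}\label{eq:sandwich}
\I\{\max_jz^{(j)}\le t-\delta\}-\frac2n\le g_t(z)
\le\I\{\max_jz^{(j)}\le t+\delta\}+\frac2n .
\end{equation}
We apply Lemma~\ref{lem:lindeberg} to $Z=\xi_1h(X_1)/\sqrt n$ and $Z'=G/\sqrt n$.
Note that
\[
\E|h^{(j)}(X)|^3\le\|h^{(j)}\|_\infty\lesssim\V^{-1/2}\qquad\text{and}\qquad
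|Z|_\infty\lesssim|\xi_1|(n\V)^{-1/2}.
\]
Markov's inequality of order $2\nu\ge3$ for $Z$, and \eqref{eq:tail} for $Z'$, give
\[
n\Delta(Z)\lesssim\frac{L^6}{\sqrt{n\V}}+\Big(n^{1/\nu}\frac{L^4}{n\V}\Big)^\nu,
\qquad
n\Delta(Z')\lesssim\frac{L^6}{\sqrt n}+n^{p+1}e^{-n/(2L^4)} .
\]
Both bounds tend to zero by \eqref{eq:basic} and \eqref{A3}. So
$\sup_t|\E g_t(W)-\E g_t(G)|\to0$. With $s_n:=t_n+\eta_n$, using
\eqref{eq:sandwich} at $t=s_n\pm\delta$ yields
\[
\P(|G|_\infty\le s_n-2\delta)-o(1)\le\P(|W|_\infty\le s_n)
\le\P(|G|_\infty\le s_n+2\delta)+o(1).
\]
Let $\rho_n:=|\eta_n|+2\delta=o(L^{-1/2})$. By Lemma~\ref{lem:anti}, each outer
probability differs from $\P(|G|_\infty\le t_n)$ by at most
$2\rho_n(1+t_n+\rho_n)$, which tends to zero. \qed

\section{Inequalities for maxima}\label{sec:ineq}

The first lemma is Lindeberg's replacement argument for the function $g_t$ from
\eqref{eq:g}. It requires no truncation of the summands.

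\begin{lemma}\label{lem:lindeberg}
Let $Z$ and $Z'$ be centered random vectors with finite third moments and the
same covariance matrix. Let $Z_1,\dots,Z_n$ and $Z_1',\dots,Z_n'$ be mutually
independent copies of them. For all $\lambda>0$ and $t\in\R$,
\[
\Big|\E g_t\Big(\sum_{i=1}^nZ_i\Big)-\E g_t\Big(\sum_{i=1}^nZ_i'\Big)\Big|
\le10\,n\big(\Delta(Z)+\Delta(Z')\big),
\]
where $\Delta(Z):=\lambda^3\max_j\E|Z^{(j)}|^3+\P(\lambda|Z|_\infty>1)$.
\end{lemma}

\begin{proof}
Fix vectors $z$ and $w$. Write $v(s):=g_t(z+sw)=e^{-u(s)}$, where
\[
u(s):=\sum_je^{\lambda(z^{(j)}+sw^{(j)}-t)},\qquad
\pi_j(s):=\frac{e^{\lambda(z^{(j)}+sw^{(j)}-t)}}{u(s)},\qquad
\mu(s):=\Big(\sum_j\pi_j(s)|\lambda w^{(j)}|^3\Big)^{1/3}.
\]
The $l$-th derivative of $u$ is $u\sum_j\pi_j(\lambda w^{(j)})^l$. The $\pi_j$ sum
to one, so by Jensen's inequality it is at most $u\mu^l$ in absolute value for
$l\le3$. Now
\[
v'=-u'e^{-u},\qquad v''=(u'^2-u'')e^{-u},\qquad
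v'''=(-u'^3+3u'u''-u''')e^{-u}.
\]
Since $u+3u^2+u^3\le6e^u$, we get $|v'|\le6\mu$, $|v''|\le6\mu^2$ and
$|v'''|\le6\mu^3$.

Consider the remainder $R(z,w):=v(1)-v(0)-v'(0)-v''(0)/2$. If
$\lambda|w|_\infty\le1$, then $\pi_j(s)\le e^2\pi_j(0)$ for $s\in[0,1]$, and
Taylor's formula gives $|R|\le e^2\mu(0)^3$. Otherwise we use $0\le v\le1$ to get
$|R|\le1+6\mu(0)+3\mu(0)^2\le10(1+\mu(0)^3)$. In both cases
\[
|R(z,w)|\le10\Big(\sum_j\pi_j(0)|\lambda w^{(j)}|^3+\I\{\lambda|w|_\infty>1\}\Big).
\]
The weights $\pi_j(0)$ depend only on $z$. Hence $\E|R(z,Z)|\le10\Delta(Z)$ for
every fixed $z$, and likewise for $Z'$.

The expression $v(0)+v'(0)+v''(0)/2$ is a polynomial of degree two in $w$, so it
has the same expectation for $w=Z$ and $w=Z'$. Thus
\[
|\E g_t(z+Z)-\E g_t(z+Z')|\le10\big(\Delta(Z)+\Delta(Z')\big)
\qquad\text{for every }z.
\]
Apply this conditionally on $z=\sum_{l<i}Z_l+\sum_{l>i}Z_l'$ and sum over
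$i=1,\dots,n$.
\end{proof}

The second lemma bounds the probability that a Gaussian maximum falls into a
short interval. The covariance matrix may be singular.

\begin{lemma}\label{lem:anti}
Let $G$ be a centered Gaussian vector whose coordinates have variance one. For
$t\ge0$ and $s\le t$,
\[
\P\big(s<\max_jG^{(j)}\le t\big)\le(1+t)(t-s).
\]
\end{lemma}

\begin{proof}
Let $\varphi$ and $\Phi$ be the standard normal density and distribution
function. On $[0,\infty)$ the function $1-\Phi(u)-\varphi(u)/(1+u)$ has derivative
$-u\varphi(u)/(1+u)^2\le0$ and tends to zero, so it is nonnegative. For $u<0$ we
have $\varphi(u)<1/2<1-\Phi(u)$. Hence
\begin{equation}\label{eq:mills}
\varphi(u)\le(1+t)(1-\Phi(u))\qquad\text{for all }u\le t .
\end{equation}

Let $J$ be the smallest index at which the maximum is attained, and fix $j$.
Write $G=\gamma G^{(j)}+Q$ with $\gamma^{(l)}:=\cov(G^{(l)},G^{(j)})\le1$, so that
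$Q$ is independent of $G^{(j)}$. For fixed $Q$, every difference
$G^{(j)}-G^{(l)}=(1-\gamma^{(l)})G^{(j)}-Q^{(l)}$ is nondecreasing in $G^{(j)}$.
Thus $\{J=j\}=\{G^{(j)}\in H\}$ for a set $H=H(Q)\subset\R$ that contains
$[u,\infty)$ whenever it contains $u$. In particular,
$1-\Phi(u)\le\P(J=j\mid Q)$ for all $u\in H$. With \eqref{eq:mills} we obtain
\[
\P\big(J=j,\ s<G^{(j)}\le t\mid Q\big)=\int_{H\cap(s,t]}\varphi(u)\,du
\le(1+t)(t-s)\,\P(J=j\mid Q).
\]
Take expectations and sum over $j$.
\end{proof}

\end{document}
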